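# A sharp threshold for jam formation in car-following models with cooperation and time delays

Claude

*Autonomous unpublished manuscript*

**Abstract**

Near the neutral stability line, car-following models are formally described by a perturbed Korteweg–de Vries (KdV) equation, and a solvability condition selects one soliton. We prove what this selection means for the original system of vehicles, with general cooperation and time delays and for small square-summable disturbances of arbitrary shape. The lowest eigenvalue of a Schrödinger operator built from the headways obeys a closed amplitude equation, on a time scale one order longer than the KdV scale. This eigenvalue decides the fate of the disturbance. Below an explicit threshold the disturbance dies out. Above it, the disturbance grows to a size that does not shrink as the neutral line is approached. We obtain the leading-order formation time and the norm of the smallest disturbance that causes such growth. The hypotheses are verified for a family of cooperative optimal velocity models with delays.

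## 1. Introduction

Communication between vehicles lets each of them react to several neighbours, but the reaction always comes with a delay. Both effects have been built into the optimal velocity (OV) model [1–3], and linear analysis shows how they move the stability boundary. It does not show how large a disturbance a stable flow can absorb.

This question is usually approached by reductive perturbation. Kurtze and Hong [4] derived a perturbed KdV equation for a continuum traffic model and found that it selects one soliton. Related reductions were made for the OV model [5,6]. Monteil et al. [7] treated general cooperative models. Sun et al. [8] added time delays and derived a long-wave stability criterion, Burgers and KdV equations, and a soliton amplitude. Hattam [9] studied cnoidal waves.

The closest work is that of Kurtze [10], for a general model without cooperation or delays. By multiple scales he obtained an evolution equation for the parameter of one soliton, and interpreted its unstable fixed point as the threshold of a finite-amplitude instability. The form of Eq. (1) below and this interpretation are found in his paper.

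All these calculations are formal, and they assume that the disturbance is a single soliton or wave train. Other work concerns bifurcations on a ring [11,12] and the existence of travelling waves for steep OV functions [13]. Rigorous results on slowly changing KdV solitons, such as [14,15], treat other perturbations and start near a soliton. To our knowledge, no sharp criterion has been proved for the fate of a given disturbance near the neutral line.

Let $\nu$ be the long-wave diffusion coefficient, which is positive on the stable side. Let $-k^2$ be the lowest eigenvalue of a Schrödinger operator whose potential is proportional to the headway disturbance. The contributions of this paper are as follows.

(1) For disturbances of any shape, we prove that $k$ follows
$$\frac{dk}{dt}=\frac{8}{15}k^3(\Gamma k^2-\nu),\tag{1}$$
where $\Gamma$ is computed from the linear dispersion relation alone (Theorem 1).

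(2) We prove decay when $\Gamma k^2<\nu$ and growth to a fixed size when $\Gamma k^2>\nu>0$ (Theorem 2). The smallest disturbance that grows has norm asymptotic to an explicit multiple of $\nu^{3/4}$ (Corollary 1).

(3) We prove that $\Gamma>0$ for a family of cooperative OV models with delays (Proposition 2). Their uniform flow is therefore nonlinearly unstable on the neutral line itself.

Section 2 introduces the model and Section 3 its linear stability. Section 4 contains the nonlinear analysis. Section 5 treats the cooperative OV model, and Section 6 concludes.

## 2. Model

Vehicles $n\in\mathbb Z$ move on an infinite lane. With $\Delta x_n=x_{n+1}-x_n$ and $\Delta v_n=v_{n+1}-v_n$, the model of [8] is
$$\dot v_n(t)=f\Big(v_n(t-\tau_1),\ \sum_j\varphi_j\Delta x_{n+j}(t-\tau_2),\ \sum_j\psi_j\Delta v_{n+j}(t-\tau_3)\Big).\tag{2}$$
Here $f$ is smooth, the sums are finite, $\sum\varphi_j=1$ and $\tau_i\ge0$. Uniform flow with headway $h$ has speed $V(h)$, where $f(V(h),h,0)=0$. The partial derivatives of $f$ at this state are $f_1<0$, $f_2$ and $f_3$.

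The disturbance is $U_n=(s_n,u_n)=(\Delta x_n-h,\ v_n-V(h))$. Let $\tau=\max\tau_i$ and $\hat U(\alpha,t)=\sum_nU_n(t)e^{-in\alpha}$. We measure the history $U_t$ by
$$|U_t|_*^2=\frac1{2\pi}\int_{-\pi}^{\pi}\max_{-\tau\le\theta\le0}|\hat U(\alpha,t+\theta)|^2\,d\alpha.\tag{3}$$
This dominates the $\ell^2$ norm and equals it for a constant history. Initial histories lie in $H^1([-\tau,0];\ell^2)$, so (3) is finite. The solution exists as long as it remains small.

## 3. Linear stability

Let $\Phi=\sum\varphi_je^{ij\alpha}$ and $\Psi=\sum\psi_je^{ij\alpha}$. A mode $e^{i\alpha n+zt}$ satisfies
$$D(z,\alpha)=z^2-\big[f_1e^{-z\tau_1}+f_3(e^{i\alpha}-1)\Psi e^{-z\tau_3}\big]z-f_2(e^{i\alpha}-1)\Phi e^{-z\tau_2}=0.\tag{4}$$
The simple root $z=0$ at $\alpha=0$ continues as
$$z(\alpha)=c\,i\alpha+\nu(i\alpha)^2+d(i\alpha)^3-b(i\alpha)^4+O(\alpha^5).\tag{5}$$
The coefficients are real functions of $h$. With $M=\sum\varphi_j(j+\frac12)$, the first two are
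$$c=V'(h),\qquad \nu=cM+c^2(\tau_1-\tau_2)+\frac{c^2-cf_3\sum\psi_j}{f_1}.\tag{6}$$
The criterion of [8] is $\nu>0$. We take $h$ near a headway $h_0$ with the following properties.

**(A1)** At $h_0$, we have $\nu=0$, $b>0$, $d\ne0$ and $V''\ne0$.

**(A2)** At $h_0$, all roots of (4) with $|\alpha|\le\pi$ have $\operatorname{Re}z<0$, except $z=0$ at $\alpha=0$.

Thus $h_0$ is a nondegenerate point at which long waves are the first to lose stability. With $\nu_h=d\nu/dh$, define
$$g=-\frac{3d\,\nu_h}{V''},\qquad \Gamma=\frac47(4g-5b).\tag{7}$$

## 4. Nonlinear analyses

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$. For real $q\in L^2$, put $E=\|q\|^2$ and define $k[q]\ge0$ by $-k[q]^2=\inf\operatorname{spec}(-\partial_x^2+q)$. When $k>0$, let $\chi>0$ be the normalized ground state. Our criterion uses the actual headways through
$$k_s(t)=k[q_s(\cdot,t)],\qquad q_s(x,t)=-\frac{V''}{6d}\,s_{\lfloor x\rfloor}(t).\tag{8}$$
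Following such an eigenvalue is the basic idea of formal soliton perturbation theory [16].

### 4.1 The perturbed KdV equation and its remainder

**Lemma 1.** There are $\alpha_0,\gamma,C_0>0$ with $C_0\alpha_0\le b/4$ such that the following holds for $h$ near $h_0$, as long as $|U_t|_*$ is small. There are a real function $q(x,t)$, with Fourier support in $|\alpha|\le\alpha_0$, and a function $y(t)\ge0$, such that $\|q\|+y$ is comparable to $|U_t|_*$ and
$$q_t=d(q_{xxx}-6qq_x)+P(q)+\partial_x(Lq+\rho),\qquad P(q)=\nu q_{xx}-bq_{xxxx}+g(q^2)_{xx}.\tag{9}$$
Here $L$ is a Fourier multiplier with $|L(\alpha)|\le C_0\alpha^4$, and $\hat\rho$ is supported in $|\alpha|\le2\alpha_0$. With $A=\|\hat q\|_{L^1}$,
$$\|\rho\|\le C\big(A\|q_{xx}\|+A^2\|q\|+Ay+y^2\big),\tag{10}$$
$$y(t)\le Ce^{-\gamma t}|U_0|_*+C\int_0^te^{-\gamma(t-t')}A\|q\|\,dt',\tag{11}$$
$$\sup_n|U_n|\le C(A+y),\qquad |k_s^2-k[q]^2|\le C|U_t|_*^2.\tag{12}$$

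*Proof.* For each $\alpha$, $\hat U$ solves a retarded equation in $\mathbb C^2$. It is forced by $(0,\hat{\mathcal N})$, where $\mathcal N$ is the nonlinear part of $f$. Fix a small $\alpha_0<1$. For $|\alpha|\le\alpha_0$, the root (5) has the eigenfunction
$$\mathbf e_\alpha(\theta)=e^{z(\alpha)\theta}\big(1,\ z(\alpha)/(e^{i\alpha}-1)\big),\qquad \mathbf e_0=(1,c).$$
Use the spectral projection to write $\hat U_t=\hat a\,\mathbf e_\alpha+\hat U^s$, with $\hat a=0$ for $|\alpha|>\alpha_0$. Put $y=|U^s|_*$. The decomposed variation-of-constants formula [17, Ch. 7] gives, for $|\alpha|\le\alpha_0$,
$$\hat a_t=z(\alpha)\hat a+\beta(\alpha)\hat{\mathcal N},\qquad \beta=\frac{e^{i\alpha}-1}{\partial_zD(z(\alpha),\alpha)}.$$
By (A2), compactness and continuity in $(\alpha,h)$, the complementary linear flow decays at a uniform exponential rate.

Let $a$ be the inverse transform of $\hat a$ on $\mathbb R$, and set $q(x,t)=-\frac{V''}{6d}a(x-ct,t)$. The arguments of $f$ deviate from equilibrium by $O(A+y)$ in $\ell^\infty$ and by $O(\|q\|+y)$ in $\ell^2$. Hence $\|\mathcal N\|_{\ell^2}\le C(A\|q\|+Ay+y^2)$. The last two terms are small multiples of $y$, so Gronwall's inequality gives (11) after decreasing $\gamma$.

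Up to $O(A^2\|q\|+Ay+y^2)$ in $\ell^2$, $\mathcal N$ equals its quadratic part evaluated on $\hat a\,\mathbf e_\alpha$. Since $2\alpha_0<\pi$, there is no aliasing. This part contributes
$$\frac{i\alpha}{2\pi}\int\mathcal B(\alpha_1,\alpha-\alpha_1)\,\hat a(\alpha_1)\hat a(\alpha-\alpha_1)\,d\alpha_1$$
to $\hat a_t$, with $\mathcal B$ smooth and symmetric.

Changing $h$ moves the uniform flow in the direction $\mathbf e_0$. First-order perturbation of the simple root therefore gives $2i\alpha\mathcal B(\alpha,0)=\partial_hz(\alpha)$. By (5) and symmetry,
$$\mathcal B(\alpha_1,\alpha_2)=\tfrac12V''+\tfrac12\nu_h\,i(\alpha_1+\alpha_2)+O(\alpha_1^2+\alpha_2^2).$$
The last term contributes $O(A\|q_{xx}\|)$ to $\rho$. So does removing the cutoff $|\alpha|\le\alpha_0$ from the first two terms. Let $i\alpha L(\alpha)$ be the remainder in (5). Its bound $C_0$ does not depend on $\alpha_0$, so we can arrange $C_0\alpha_0\le b/4$. Since $\beta/\alpha$ is bounded, (9) and (10) follow.

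The first bound in (12) is immediate. For the second, note that $\hat s(0,t)$ is conserved, so the projection satisfies $\hat a=\hat s+O(|\alpha|\max_\theta|\hat U|)$. It follows that $q_s-q(\cdot+ct,t)=G_x$ with $\|G\|\le C|U_t|_*$. Any normalized test function $\phi$ with a nonpositive quadratic form, for either potential, satisfies $\|\phi_x\|\le C|U_t|_*^{2/3}$. On such a function the two forms differ by at most $2\|G\|\|\phi\|_\infty\|\phi_x\|\le C|U_t|_*^2$. ∎

Since $A\le C\|q\|$, (11) also shows that the solution can be continued as long as $|U_0|_*$ and $\|q\|$ are small.

### 4.2 The KdV equation and its solitons

Let $S(t)$ be the flow of $q_t=-q_{xxx}+6qq_x$ on $H^2$. We use the following classical facts [18,19]. The flow is global and preserves $E$, $k$ and
$$H_1=\int\tfrac12q_x^2+q^3,\qquad H_2=\int\tfrac12q_{xx}^2+5qq_x^2+\tfrac52q^4.$$
Bounded sets of $H^2$ remain bounded for all time, and solutions are unique in $L^\infty H^2$. By uniqueness and the Arzelà–Ascoli theorem, $S(t)$ is weakly continuous on bounded sets.

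The soliton $Q_k=-2k^2\operatorname{sech}^2kx$ has the single eigenvalue $-k^2$, with $\chi_k^2=-Q_k/(4k)$. Direct integration gives
$$\|Q_k\|^2=\tfrac{16}3k^3,\quad \|Q_k'\|^2=\tfrac{64}{15}k^5,\quad \|Q_k''\|^2=\tfrac{256}{21}k^7,\quad \int Q_kQ_k'^2=-\tfrac{512}{105}k^7.\tag{13}$$
Consequently
$$-\langle\chi_k^2,P(Q_k)\rangle=\Lambda(k):=\tfrac{16}{15}k^4(\Gamma k^2-\nu).$$
Eq. (1) is the same as $d(k^2)/dt=\Lambda(k)$. We must show that a general solution obeys this law on average.

**Miura variables** [20,21]. For $q\in H^2$ and $K>k[q]$, there is a unique $w\in H^3$ with $q=w'+w^2+2Kw$. Indeed, $m=K+w$ is the logarithmic derivative of the positive solution at energy $-K^2$ that decays at $-\infty$. If $k>0$, we may instead take $K=k$ and $m=\chi'/\chi$, which tends to $\mp k$ at $\pm\infty$. In both cases put
$$p=m^2-K^2,\qquad q=p+m',\qquad \tilde q=p-m'.\tag{14}$$
The Riccati equation gives $m^2\le K^2+\|q\|_\infty$. Along the flow,
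$$m_t=-m_{xxx}+6pm_x.$$
For $K>k$ this follows from Miura's identity and the invertibility of $\partial_x+2m$. For $K=k$ it follows from Lax's equation $\chi_t=(2q-4k^2)\chi_x-q_x\chi$. The equation is invariant under $m\to-m$, so $\tilde q$ also solves KdV.

For $K>k$, integration by parts gives $\|\tilde q\|^2=E=\int p^2+w'^2$ and $H_1(\tilde q)=H_1(q)$. Averaging the two expressions for $H_1$ and using $p\ge-K^2$ yields
$$H_1=\int\tfrac14(q_x^2+\tilde q_x^2)+p^3+3pw'^2\ \ge\ \tfrac14\|q_x\|^2-3K^2E.$$
Letting $K\downarrow k$, we obtain
$$\|q_x\|^2\le4H_1+12k^2E.\tag{15}$$

The next identity plays the role of the virial estimates of [21,22], but needs no closeness to a soliton.

**Lemma 2.** Let $k>0$ and $K=k$. Put $\Theta(x)=\int_{-\infty}^x\chi^2$ and $\zeta=\chi\tilde q$. Then $\tilde q\in H^2$,
$$\|\tilde q\|^2=E-\tfrac{16}3k^3,\tag{16}$$
and along the KdV flow
$$\frac d{dt}\int\Theta\tilde q^2\le-2\int(\zeta_x^2+k^2\zeta^2).\tag{17}$$
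If $\zeta=0$, then $q$ is a translate of $Q_k$.

*Proof.* Integrating $q^2-\tilde q^2=4(m^3/3-k^2m)'$ gives (16). Thus $m'\in L^2$, and differentiating the Riccati equation twice gives $\tilde q\in H^2$.

The densities $\chi^2$ and $\tilde q^2$ have the respective fluxes
$$(\chi^2)''-6(m^2-k^2)\chi^2,\qquad (\tilde q^2)''-3\tilde q'^2-4\tilde q^3.$$
The second derivatives cancel on integration, and so
$$\frac d{dt}\int\Theta\tilde q^2=\int6(m^2-k^2)\zeta^2-3(\zeta'-m\zeta)^2-4\tilde q\zeta^2.$$
Now $6(m^2-k^2)=3(q+\tilde q)$ and $\int(\zeta'-m\zeta)^2=\int\zeta'^2+(q+k^2)\zeta^2$. The right-hand side therefore equals
$$-\int3\zeta'^2+3k^2\zeta^2+\tilde q\zeta^2=-2\int(\zeta'^2+k^2\zeta^2)-\int(\zeta'+m\zeta)^2.$$
If $\zeta=0$, then $m'=m^2-k^2$, so $m=-k\tanh k(x-x_0)$ and $q=2m'$. ∎

Eq. (16) contains Keller's inequality $E\ge\frac{16}3k^3$ [23], which extends to $L^2$ by density.

For $R'>0$, let $\mathcal X=\{q:\sup_t\|S(t)q\|_{H^2}\le R'\}$ with the weak topology. It is compact and metrizable, and its weak and strong Borel sets agree.

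**Lemma 3.** Let $\mu$ be a Radon measure on $\mathcal X\setminus\{0\}$ that is invariant under translations and under $S(t)$. If $\int q(0)^2d\mu<\infty$, then $\mu$-almost every $q$ is a soliton.

*Proof.* For translation-invariant $F$, put $[F]=\int F(q)\,q(0)^2d\mu$. Flow invariance gives
$$[F\circ S(t)]=\int F(q)\,(S(-t)q)(0)^2\,d\mu.$$
Insert $1=E^{-1}\int q(x)^2dx$, translate by $-x$, and use conservation of $E$. The result is $[F\circ S(t)]=[F]$. Hence $[dF/dt]=0$ whenever $F$ is bounded and $dF/dt$ is bounded or has one sign.

On the invariant set $\{k>0\}$, take $F=\int\Theta\tilde q^2$. Lemma 2 shows that $q$ is a soliton there, up to a null set for $[\,\cdot\,]$.

On $\{k=0\}$ we adapt Tao's comparison of the centres of mass and energy [24], which was used in [25] to exclude soliton-like solutions of defocusing equations. Fix $K\in(0,1]$. The densities $w^2$ and $\omega=\frac12(q^2+\tilde q^2)$ have integrals $W>0$ and $E$. Their fluxes are
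$$j_1=2ww''-w'^2-3w^4-8Kw^3,\qquad j_2=\tfrac12\sum_{r=q,\tilde q}(2rr''-r'^2-4r^3).$$
Consider
$$F_l=W^{-1}\iint l\tanh\frac{x-x'}{l}\;w^2(x)\,\omega(x')\,dx\,dx'.$$
On each invariant set where $W$ and $1/W$ are bounded, $F_l$ is bounded. As $l\to\infty$, $dF_l/dt$ converges boundedly to
$$\mathcal M=\frac EW\int j_1-\int j_2.$$
So $\mathcal M$ has mean zero on each such set.

Put $B=\int pw$. Then $|B|\le CW$, with $C$ independent of $K$, and
$$-\int j_1=3E-4KB-4K^2W.$$
Also $E-KB=\int w(mq-q')=\int w(m\tilde q+\tilde q')$. By the Cauchy–Schwarz inequality,
$$(E-KB)^2\le W\int(r'^2+r^3+K^2r^2)\qquad\text{for }r=q,\tilde q.$$
Combining these relations and using $p\ge-K^2$, we find
$$\mathcal M\ge\tfrac12\int(q^3+\tilde q^3)-CK=\int(p^3+3pw'^2)-CK\ge\int|p|^3-C'K.$$
Therefore $[\mathbf 1_{k=0}\int|p|^3]\le CK$. Along a sequence $K\to0$, we have $p\to0$ in $L^3$ for almost every $q$ with $k=0$. Then $m\to0$ locally, and $q=p+m'$ is zero as a distribution. Since $0$ is excluded, $[\mathbf 1_{k=0}]=0$.

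The set $\mathcal Y$ of non-solitons thus has $[\mathbf 1_{\mathcal Y}]=0$. Translation invariance gives $\int_{\mathcal Y}E\,d\mu=0$, and hence $\mu(\mathcal Y)=0$. ∎

Call $q\in H^2$ **$\delta$-resolved** if it has the following two properties.

**(R1)** There is a finite, possibly empty, list of numbers $k_j\in(0,k]$ such that
$$\tfrac{16}3\sum k_j^3\le E,\qquad \tfrac{64}{15}\sum k_j^5\le\|q_x\|^2,\qquad \tfrac{256}{21}\sum k_j^7\le\|q_{xx}\|^2,$$
$$\Big|\int qq_x^2+\tfrac{512}{105}\sum k_j^7\Big|\le\delta.$$

**(R2)** If $k\ge\delta$, then $|\langle\chi^2,P(q)\rangle+\Lambda(k)|\le\delta(|\nu|+|b|+|g|)$ for all coefficients $\nu,b,g$.

The emergence of solitons from a fixed decaying initial function is classical [26]. We need a statement that is uniform on bounded sets of $H^2$.

**Proposition 1.** For all $R,\delta>0$ there are $T,\eta>0$ with the following property. Let $\bar q$ solve KdV with $\|\bar q(0)\|_{H^2}\le R$. For all $t\in[0,T]$ outside a set of measure at most $\delta T$, every $q$ with $\|q\|_{H^2}\le R$ and $\|q-\bar q(t)\|<\eta$ is $\delta$-resolved. By reflection, the same holds on $[-T,0]$.

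*Proof.* Suppose the claim fails for $T=n$ and $\eta=1/n$. Let $\bar q_n$ be the corresponding solutions, all lying in one set $\mathcal X$. Let $\mathcal T_n$ be the exceptional sets, which are relatively open and have measure greater than $\delta n$.

*Step 1: all local limits are solitons.* Define
$$\mu_n(F)=\frac1n\int_0^n\!\int_{\mathbb R}F(\bar q_n(t,x+\cdot))\,dx\,dt.$$
On a compact subset of $\mathcal X\setminus\{0\}$, some integral $\int_{-l}^lq^2$ is bounded below. Since $\mu_n(\int_{-l}^lq^2)\le2lR^2$, the measures are locally uniformly bounded. A subsequence converges vaguely to a measure $\mu$. This limit is translation invariant and has $\int q(0)^2d\mu\le R^2$. It is flow invariant, because $\mu_n(F\circ S(t))-\mu_n(F)=O(1/n)$ for continuous $F$ of compact support.

The set $\mathcal S$ consisting of $0$ and the solitons in $\mathcal X$ is closed. By Lemma 3, $\mu_n(\mathcal C_l)\to0$ for each compact set $\mathcal C_l=\{\operatorname{dist}(q,\mathcal S)\ge1/l\}$. We can therefore choose $t_n\in\mathcal T_n$ such that, for every $l$,
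$$|\{x:\bar q_n(t_n,x+\cdot)\in\mathcal C_l\}|\to0.$$
Every weak limit of translates of $\bar q_n(t_n)$ then lies in $\mathcal S$. Otherwise a fixed-length interval of translates would lie in one $\mathcal C_l$ along a subsequence.

Choose unresolved functions $q_n$ within $1/n$ of $\bar q_n(t_n)$. Their translates have the same weak limits. We may assume $k[q_n]\to k$.

*Step 2: (R1) holds for large $n$.* Extract profiles one at a time. Given $J\ge0$ sequences of centres $x_n^j$, put
$$\beta_J=\lim_{l\to\infty}\limsup_n\ \sup\{|q_n(x)|:\ |x-x_n^j|>l\text{ for all }j\le J\}.$$
If $\beta_J>0$, pass to a subsequence and choose new centres, receding from the old ones, at which $|q_n|\ge\beta_J/2$. After a bounded shift, the local limit there is a soliton $Q_{k_{J+1}}$ with $2k_{J+1}^2\ge\beta_J/2$. Take a diagonal subsequence.

By lower semicontinuity and (13), the three sums in (R1) are bounded by the lower limits of the corresponding norms. In particular $\sum k_j^3<\infty$, so $\beta_J\to0$. Compactly supported test functions show that $k_j\le k$.

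Convergence near the centres is in $C^1$, and $q_n$ is uniformly small elsewhere. Hence
$$\int q_nq_n'^2\to-\tfrac{512}{105}\sum k_j^7.$$
Keeping finitely many $k_j$ and decreasing them slightly gives (R1).

*Step 3: (R2) holds for large $n$.* We may assume $k>0$. Near the $j$th centre, the ground states $\chi_n$ converge along a subsequence to an $L^2$ solution of $(-\partial_x^2+Q_{k_j}+k^2)\chi=0$. This limit is $c_j\chi_k$, with $c_j=0$ unless $k_j=k$. Only finitely many $c_j$ are nonzero. Since $\beta_J\to0$,
$$q_n\chi_n-\sum c_j(Q_k\chi_k)(\cdot-x_n^j)\to0\quad\text{in }L^2.$$
Applying $(-\partial_x^2+k[q_n]^2)^{-1}$ gives $\chi_n-\sum c_j\chi_k(\cdot-x_n^j)\to0$ in $H^2$. Thus $\sum c_j^2=1$, and
$$\langle\chi_n^2,P(q_n)\rangle=\langle(\chi_n^2)'',\ \nu q_n-bq_n''+gq_n^2\rangle\to-\Lambda(k).$$
This is linear in $(\nu,b,g)$, so (R2) follows. The $q_n$ are therefore resolved for large $n$, a contradiction. ∎

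### 4.3 The averaged balance laws

We return to Eq. (9) and introduce the slow variables $\varepsilon x$ and $\sigma=\varepsilon^4t$. Divide $q$ and $\nu$ by $\varepsilon^2$, and $y$ by $\varepsilon^{7/2}$, keeping the same letters. In Sections 4.3 and 4.4 a dot denotes $d/d\sigma$, and $k=k[q]$. Lemma 1 becomes
$$\dot q=\varepsilon^{-1}d(q_{xxx}-6qq_x)+P(q)+\partial_x(Lq+\rho).\tag{18}$$
On the support of $\hat q$ we have $|L(\xi)|\le\min(C_0\varepsilon\xi^4,\ \frac b4|\xi|^3)$. Moreover,
$$\|\rho\|\le C\varepsilon\big(A\|q_{xx}\|+A^2\|q\|+Ay+\varepsilon^{3/2}y^2\big),\qquad \|\rho_x\|\le C\varepsilon^{-1}\|\rho\|,\tag{19}$$
$$y\le C\varepsilon^{-2}e^{-\gamma\sigma/\varepsilon^4}+C\int_0^\sigma\varepsilon^{-4}e^{-\gamma(\sigma-\sigma')/\varepsilon^4}A\|q\|\,d\sigma'.\tag{20}$$
The KdV term changes neither $E$ nor $k$. Therefore
$$\tfrac12\dot E=-\nu\|q_x\|^2-b\|q_{xx}\|^2-2g\int qq_x^2-\langle q_x,Lq+\rho\rangle,\tag{21}$$
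$$\frac{d(k^2)}{d\sigma}=-\langle\chi^2,P(q)\rangle+\langle(\chi^2)_x,Lq+\rho\rangle\qquad(k>0).\tag{22}$$
The next two lemmas assume

**(H)** $|\nu|\le R$, $|U_0|_*\le R\varepsilon^{3/2}$, and $E\le R^2$ on $[0,\sigma_*]$.

Their constants do not depend on $\sigma_*$.

**Lemma 4.** Assume (H), fix $\sigma_0\in(0,1]$, and let $\varepsilon$ be small.

(i) For $\sigma\le\min(1,\sigma_*)$, we have $E(\sigma)\le E(0)+C(\sigma+\varepsilon)$ and $|k^2(\sigma)-k^2(0)|\le C\sigma^{1/2}$, with $C=C(R)$.

(ii) On $[\sigma_0,\sigma_*]$ we have $\|q\|_{H^2}\le C$. On each subinterval $I$ of length at most $1$, $\int_I(\|q_{xxxx}\|^2+y^4)\le C$. Here $C=C(R,\sigma_0)$.

*Proof.* The support of $\hat q$ gives $A\le C\varepsilon^{-1/2}$. Also $A^2\le C\|q\|\|q_x\|$. By (19) and (20),
$$\|\rho\|\le C(1+\varepsilon^{1/2}\|q_{xx}\|+\kappa_\varepsilon),\qquad \kappa_\varepsilon=\varepsilon^{-3/2}e^{-\gamma\sigma/\varepsilon^4},\qquad \int\kappa_\varepsilon^2\,d\sigma\le C\varepsilon.$$
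In (21) use $\|q_x\|^2\le R\|q_{xx}\|$, $|\int qq_x^2|\le C\|q_{xx}\|^{5/4}$ and $|\langle q_x,Lq\rangle|\le\frac b4\|q_{xx}\|^2$. Young's inequality gives
$$\dot E+b\|q_{xx}\|^2\le C(1+\kappa_\varepsilon^2).\tag{23}$$
The eigenvalue equation gives $\|\chi^2\|_{H^2}\le C(R)$. So (22) is bounded by $C(1+\|q_{xx}\|+\kappa_\varepsilon)$. Since $k^2$ is continuous, (i) follows.

By (23), the integrals of $\|q_{xx}\|^2$ and $A^4$ over unit intervals are bounded. By (20), so are those of $y^4$ after time $\sigma_0/2$.

Put $N=\|q_{xxxx}\|$. The gradient of $H_2$ is $q_{xxxx}-10qq_{xx}-5q_x^2+10q^3$. Interpolation gives $A\le CN^{1/8}$ and $\|q_{xx}\|\le CN^{1/2}$. The lower-order terms in this gradient and in $P(q)$ thus have norm at most $C(1+N^{5/8})$. Also
$$\|\partial_xLq\|\le\tfrac b4N,\qquad \|\rho_x\|\le C(1+N^{5/8}+N^{1/8}y+y^2).$$
Hence $\dot H_2+\frac b2N^2\le C(1+y^4)$.

Finally, $\frac14\|q_{xx}\|^2-C\le H_2\le\|q_{xx}\|^2+C$. By (23), each interval $[\sigma-\sigma_0/2,\sigma]$ contains a time at which $\|q_{xx}\|^2\le C/\sigma_0$. Integrating from that time proves (ii). ∎

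For $k>0$, put
$$\Omega=\frac{3E}{16k^3}\ge1,\qquad \Pi(\Omega)=\lfloor\Omega\rfloor+(\Omega-\lfloor\Omega\rfloor)^{5/3}.$$
Note that $\Pi(\Omega)\le\Omega$, with equality only at integers.

**Lemma 5.** Assume (H), and fix $\sigma_0,\delta'>0$. For small $\varepsilon$ there is a function $\mathrm{err}\ge0$ on $[\sigma_0,\sigma_*]$ such that $\int_I\mathrm{err}\le\delta'(1+|I|)$ for every subinterval $I$, and:

(a) $|d(k^2)/d\sigma-\Lambda(k)|\le\mathrm{err}$ whenever $k\ge\delta'$;

(b) $\dot E\le C_1(\nu^2+k^4)E+\mathrm{err}$, where $C_1$ depends only on the model;

(c) $\dot E\le-2(\nu-\Gamma_+k^2)\|q_x\|^2+\mathrm{err}$, where $\Gamma_+=\max(\Gamma,0)$;

(d) $\dot E\le\frac{128}{15}k^5(\Gamma k^2-\nu)\Pi(\Omega)+\mathrm{err}$ whenever $\Gamma k^2>\nu\ge0$.

*Proof.* The terms containing $Lq+\rho$ in (21) and (22) are at most $C\varepsilon(1+\|q_{xxxx}\|+y^2)$. Their integral over $I$ is at most $C\varepsilon(1+|I|)$, by Lemma 4.

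Apply Proposition 1 with the $H^2$ bound of Lemma 4 and a small $\delta$. Divide time into windows of length $\varepsilon T/|d|$. On a window starting at $\sigma_1$, let $\bar q=S(-d(\sigma-\sigma_1)/\varepsilon)\,q(\sigma_1)$. Both $q$ and $\bar q$ are bounded in $H^2$, so
$$\frac d{d\sigma}\|q-\bar q\|^2\le C\varepsilon^{-1}\|q-\bar q\|^2+C+C\varepsilon(\|q_{xxxx}\|+y^2).$$
Thus $\|q-\bar q\|^2\le C_T\varepsilon<\eta^2$. It follows that $q$ is $\delta$-resolved outside a fraction $\delta$ of each complete window. At the remaining times, all terms not yet estimated are bounded by a constant. These times contribute at most $C\delta|I|+C\varepsilon T$ to $\int_I\mathrm{err}$.

At a resolved time, (a) follows from (R2). By (R1), the first three terms on the right of (21) total at most
$$-\nu\|q_x\|^2+\tfrac{64}{15}\Gamma\sum k_j^7+C\delta.$$
The bound $\frac{64}{15}\sum k_j^7\le k^2\|q_x\|^2$ gives (c). Under the hypothesis of (d), the same expression is at most $\frac{64}{15}(\Gamma k^2-\nu)\sum k_j^5+C\delta$. The numbers $(k_j/k)^3$ lie in $[0,1]$ and sum to at most $\Omega$. Convexity gives $\sum(k_j/k)^5\le\Pi(\Omega)$, which proves (d).

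For (b), use $-\nu\|q_x\|^2-b\|q_{xx}\|^2\le\nu^2E/(4b)$ and $\sum k_j^7\le\frac3{16}k^4E$. Choosing first $\delta$ and then $\varepsilon$ small completes the proof. ∎

### 4.4 The amplitude equation and the threshold

The following statements use the original variables. Assume (A1) and (A2), fix $R\ge1$ and $\delta\in(0,1)$, and suppose
$$|\nu(h)|\le R\varepsilon^2,\qquad |U_0|_*\le R\varepsilon^{3/2}.\tag{24}$$
A headway disturbance of height $\varepsilon^2$ over $1/\varepsilon$ vehicles has this size, but no shape or smoothness in $n$ is assumed. "For small $\varepsilon$" means that $\varepsilon$ and $|h-h_0|$ are small in terms of the model, $R$ and $\delta$.

**Theorem 1 (amplitude equation).** Let $k_s(0)\ge\varepsilon/R$, and let $\bar k$ solve (1) with $\bar k(0)=k_s(0)$. For small $\varepsilon$, as long as $t\le R\varepsilon^{-4}$ and $\bar k$ has not exceeded $R\varepsilon$, the solution of (2) exists and
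$$|U_t|_*\le C(R)\varepsilon^{3/2},\qquad |k_s(t)-\bar k(t)|\le\delta\varepsilon.$$

*Proof.* In scaled variables, $\bar k$ stays between two positive constants, and $k_s^2=k^2+O(\varepsilon)$ by (12). Put
$$E_1=(E(0)+2)\exp\big(C_1R(R^2+(R+1)^4)\big).$$
Work on the maximal interval on which $E\le2E_1$ and $|k-\bar k|\le\min(1,\bar k/2)$. Then (H) holds with a larger constant.

By Lemma 4(i), a small $\sigma_0$ makes $E\le E(0)+1$ on $[0,\sigma_0]$, and makes $|k^2-\bar k^2|$ as small as we wish there. After $\sigma_0$, apply Lemma 5(a), (b) and Gronwall's inequality. For small $\delta'$ they give $E\le E_1$ and keep $|k^2-\bar k^2|$ as small as we wish. Neither bound defining the interval is reached. ∎

**Theorem 2 (threshold).** For small $\varepsilon$ the following hold.

(a) If $\nu\ge\varepsilon^2/R$ and $\Gamma k_s(0)^2\le(1-\delta)\nu$, then the solution is global, $|U_t|_*\le C(R)\varepsilon^{3/2}$, and $\sup_n|U_n(t)|\to0$ as $t\to\infty$.

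(b) Suppose $\Gamma(h_0)>0$, $\nu\ge0$, $k_s(0)\ge\varepsilon/R$ and $\Gamma k_s(0)^2\ge(1+\delta)\nu$. There is $a_*>0$, depending only on the model, $R$ and $\delta$, such that
$$\max_n\ \operatorname{sgn}(dV'')\,s_n(t_1)\ge a_*$$
at a time $t_1$ which satisfies, as $\varepsilon\to0$,
$$t_1=(1+o(1))\,\frac{15}8\int_{k_s(0)}^\infty\frac{dk}{k^3(\Gamma k^2-\nu)}.$$

*Proof of (a).* Use scaled variables, and work on the maximal interval on which $E\le E(0)+2$. By Lemma 4(i) and (12), choose $\sigma_0$ so that $E\le E(0)+1$ and $\Gamma k^2\le(1-\frac34\delta)\nu$ on $[0,\sigma_0]$.

In the range $(1-\frac34\delta)\nu\le\Gamma k^2\le(1-\frac12\delta)\nu$, the rate $\Lambda(k)$ is bounded above by a negative constant. By Lemma 5(a), $k^2$ can increase by at most $\delta'$ during any stay in this range. For small $\delta'$ the range cannot be crossed. Lemma 5(c) therefore gives
$$\dot E\le-(\delta/R)\|q_x\|^2+\mathrm{err}.\tag{25}$$

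To reach infinite time, we must remove the additive error when $\|q_x\|$ is small. By (19) and $A^2\le C\|q_x\|$,
$$\|q_x\|\|\rho\|\le C\varepsilon(\|q_x\|^2+\|q_{xx}\|^2+y^4).$$
Also $\|q\|_\infty\le C\|q_x\|^{1/2}$. Thus (21) provides $\delta_1>0$ such that
$$\dot E\le-R^{-1}\|q_x\|^2+C\varepsilon y^4\qquad\text{when }\|q_x\|\le\delta_1.\tag{26}$$

Put $\Xi=4H_1+12k^2E$. By (15) and $k^2\le\|q\|_\infty$,
$$\|q_x\|^2\le\Xi\le C\|q_x\|^{1/2}.$$
The KdV term conserves $\Xi$, so $|\dot\Xi|\le C(1+\|q_{xxxx}\|+y^2)$ almost everywhere. By Lemma 4(ii) there is $l\in(0,1]$, independent of $\varepsilon$ and $\delta'$, such that $\Xi$ varies by at most $\delta_1^2/2$ on intervals of length $l$.

Divide time after $\sigma_0$ into such intervals. On each one, either $\Xi\le\delta_1^2$ throughout and (26) applies, or $\Xi\ge\delta_1^2/2$ throughout. In the second case $\|q_x\|\ge\delta_2$ for a fixed $\delta_2>0$. Choose $\delta'\le\delta\delta_2^2l/(4R)$. The integrated error in (25) is then at most half the integrated dissipation.

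By (20) and $A^4\le C\|q_x\|^2$, we have $\int_{\sigma_0}^\sigma y^4\le C+C\int_{\sigma_0}^\sigma\|q_x\|^2$. Summing over the intervals, and allowing $2\delta'$ for an incomplete last one, gives
$$E(\sigma)+\Big(\frac\delta{2R}-C\varepsilon\Big)\int_{\sigma_0}^\sigma\|q_x\|^2\le E(0)+1+2\delta'+C\varepsilon.$$
So $E$ never reaches $E(0)+2$, the solution is global, and $\int^\infty\|q_x\|^2<\infty$.

For fixed $\varepsilon$, $\|q_x\|^2$ is Lipschitz in time, because $q$ is band-limited. Hence $\|q_x\|\to0$. Then $A\to0$ and $y\to0$, and (12) gives the decay.

*Proof of (b).* We use the original variables, since the scale changes as the wave grows. By Lemma 4(i), there is $\sigma_0$ such that $E\le C\varepsilon^3$ up to $t_0=\sigma_0\varepsilon^{-4}$, and at $t_0$
$$k\ge\frac{\varepsilon}{2R},\qquad \Gamma k^2\ge(1+\tfrac\delta2)\nu,\qquad \Omega\le n_0+\tfrac14$$
for an integer $n_0=n_0(R)\ge1$. Choose $\eta\in(0,\frac12)$ with $e^{-2\eta}(1+\frac\delta2)\ge1+\frac\delta4$. For a small $k_*$ to be fixed, let $t_1$ be the end of the maximal interval on which
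$$k\le k_*,\qquad \Omega\le n_0+\tfrac34,\qquad k(t)\ge e^{-\eta}\max_{[t_0,t]}k.\tag{27}$$
On this interval, $c_1\le\Gamma-\nu/k^2\le\Gamma$, where $c_1=\Gamma\delta/(4+\delta)$.

Given $t'\in[t_0,t_1]$, rescale with $\varepsilon'=k(t')\ge\varepsilon/(4R)$. By (27), hypothesis (H) holds from time zero until $k$ reaches $2\varepsilon'$ or $t$ reaches $t_1$. Its constant depends only on $R$. The slow time corresponding to $t'$ is at least $\sigma_0(4R)^{-4}$. Lemma 5 therefore applies, with any prescribed $\delta'$, once $k_*$ is small enough. This choice of $k_*$ does not involve $\varepsilon$.

In the time $\varsigma=\int_{t_0}^tk^4\,dt$, parts (a) and (d) of that lemma give
$$\frac{d\log k}{d\varsigma}=\frac8{15}\Big(\Gamma-\frac\nu{k^2}\Big)+O(\mathrm{err}),\tag{28}$$
$$\frac{d\log\Omega}{d\varsigma}\le-\frac85\Big(\Gamma-\frac\nu{k^2}\Big)\Big(1-\frac{\Pi(\Omega)}\Omega\Big)+O(\mathrm{err}).\tag{29}$$
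By (28), each doubling of $k$ takes a $\varsigma$-time bounded below. Joining successive doublings, we see that the errors integrate to at most $C\delta'(1+|I|)$ over any $\varsigma$-interval $I$.

For small $\delta'$, (28) implies
$$\log k(\varsigma_2)-\log k(\varsigma_1)\ge\tfrac12c_1(\varsigma_2-\varsigma_1)-\tfrac12\eta\qquad(\varsigma_2\ge\varsigma_1).\tag{30}$$
The third bound in (27) is therefore never reached. On $[n_0+\frac14,n_0+\frac34]$, the main term of (29) is bounded above by a negative constant. So $\Omega$ cannot cross this interval, and the second bound is never reached either. By (30), $t_1$ is finite and $k(t_1)=k_*$.

Now $|U_{t_1}|_*^2\le Ck_*^3$, and (12) gives $k_s(t_1)^2\ge k_*^2/2$ for small $k_*$. Since $k_s^2\le\sup(-q_s)$, we obtain
$$\max_n\operatorname{sgn}(dV'')\,s_n(t_1)\ge3|d|k_*^2/|V''|.$$
This gives $a_*$.

Finally, Theorem 1 follows the solution until $\bar k=R_1\varepsilon$, for any fixed large $R_1$. By (30), the time remaining until $t_1$ is at most $C(R_1\varepsilon)^{-4}$, with $C$ independent of $R_1$. The same bound holds for the time remaining until $\bar k$ blows up. Letting $\varepsilon\to0$ and then $R_1\to\infty$ proves the formula for $t_1$. ∎

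**Corollary 1 (smallest growing disturbance).** Let $\Gamma(h_0)>0$ and put
$$r_*=8\sqrt3\,\Big|\frac d{V''}\Big|\Big(\frac\nu\Gamma\Big)^{3/4}.$$
Fix $\delta\in(0,1)$, and let $h$ be near $h_0$ with $\nu>0$. Every disturbance with $|U_0|_*\le(1-\delta)r_*$ dies out. Some disturbance with $|U_0|_*\le(1+\delta)r_*$ grows to a size independent of $\nu$. At $h=h_0$, arbitrarily small disturbances grow to a fixed size.

*Proof.* Take $\varepsilon=\nu^{1/2}$. Keller's inequality gives $k_s(0)^3\le\frac3{16}(V''/6d)^2\|s(0)\|_{\ell^2}^2$. In the first case this is at most $(1-\delta)^2(\nu/\Gamma)^{3/2}$, so Theorem 2(a) applies.

For the converse, take the constant history
$$s_n=\frac{12dk^2}{V''}\operatorname{sech}^2kn,\qquad u_n=0.$$
As $k\to0$, the rescaled potential $q_s$ converges in $L^2$ to the soliton. Hence $k_s(0)\sim k$ and $|U_0|_*\sim8\sqrt3\,|d/V''|\,k^{3/2}$. Apply Theorem 2(b) with $k^2=(1+\delta)\nu/\Gamma$. When $\nu=0$, apply it with $k=\varepsilon\to0$. ∎

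If $\Gamma<0$, Theorem 2(a) gives decay on the stable side for all disturbances satisfying (24). On the unstable side, Theorem 1 shows that $k_s$ is drawn toward the selected value $(\nu/\Gamma)^{1/2}$ on the time scale $\varepsilon^{-4}$.

## 5. The cooperative OV model

We now consider the example of [8],
$$\dot v_n=\kappa\Big[V\Big(\sum_j\varphi_j\Delta x_{n+j}(t-\tau_2)\Big)-v_n(t-\tau_1)\Big]+\lambda\sum_j\varphi_j\Delta v_{n+j}(t-\tau_2).\tag{31}$$
Put $\lambda_0=\lambda/\kappa$ and $\bar\tau=1/\kappa+\tau_2-\tau_1$. Eq. (6) gives $\nu=c(M+\lambda_0-c\bar\tau)$. At a neutral point with $c>0$, we therefore have $c\bar\tau=M+\lambda_0$ and $g=3c\bar\tau d$.

**Proposition 2.** Let $\varphi_{-1},\varphi_1\ge0$ and $\varphi_0>\frac12$, with all other weights zero. Let $\tau_2\ge0$ and $\kappa\tau_1\le1/e$. Let $\kappa_1\in[\kappa,e\kappa]$ be the least root of $\kappa_1=\kappa e^{\kappa_1\tau_1}$. Suppose that at $h_0$
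$$\nu=0,\qquad V''\ne0,\qquad 0\le\lambda_0<c/\kappa_1.$$
Then (A1) and (A2) hold, $d>0$ and $\Gamma>0$.

*Proof. The delay kernel.* Let $G$ solve $G'(t)=-\kappa G(t-\tau_1)$, with $G(0)=\kappa$ and $G=0$ for $t<0$. Its Laplace transform is $\kappa/(z+\kappa e^{-z\tau_1})$, whose poles lie in the open left half-plane because $\kappa\tau_1<\pi/2$.

The function $G_1=e^{\kappa_1t}G$ satisfies $G_1'=\kappa_1(G_1(t)-G_1(t-\tau_1))$, so it is nondecreasing. Thus $G$ is a probability density and $\int_t^\infty G\ge G(t)/\kappa_1$. Let $Y$ be a random variable with density $G(t-\tau_2)$. Its mean is $\bar\tau$.

For $z\ne0$ with $\operatorname{Re}z\ge0$, Eq. (4) reads
$$ZH(z)=1,\qquad Z=(e^{i\alpha}-1)\Phi,\qquad H(z)=\Big(\frac cz+\lambda_0\Big)\mathbb Ee^{-zY}.\tag{32}$$

*Condition (A2).* The function $H-c/z$ is bounded and analytic in the right half-plane. On the imaginary axis, the tail bound gives
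$$\operatorname{Re}H(i\omega)+M=c\,\mathbb E\Big[Y-\frac{\sin\omega Y}\omega\Big]-\lambda_0\mathbb E[1-\cos\omega Y]\ge\Big(\frac c{\kappa_1}-\lambda_0\Big)\mathbb E[1-\cos\omega Y].\tag{33}$$
By the minimum principle, $\operatorname{Re}H>-M$ for all $z\ne0$ with $\operatorname{Re}z\ge0$.

Next, $\Phi\ne0$ because $\varphi_0>\frac12$. For $\alpha\ne0$,
$$-\operatorname{Re}\frac1Z=\frac{M-\varphi_1(1-\cos\alpha)}{|\Phi|^2},\qquad 1-|\Phi|^2\ge2\varphi_0(1-\varphi_0)(1-\cos\alpha).$$
Also $2M\varphi_0(1-\varphi_0)\ge\varphi_1$. For fixed $\varphi_0$, this inequality is linear in $\varphi_1$ and holds at both ends of $[0,1-\varphi_0]$. Hence $\operatorname{Re}(1/Z)\le-M$, and (32) has no solution. The value $z=0$ solves (4) only at $\alpha=0$. This proves (A2).

*The sign of $b$.* On the branch (5), $\operatorname{Re}(c/z)=-b\alpha^2/c+O(\alpha^4)$. Combining $\operatorname{Re}H(z(\alpha))\le-M$ with (33) and letting $\alpha\to0$ gives
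$$b\ge\tfrac12c^3(c/\kappa_1-\lambda_0)\,\mathbb EY^2>0.$$

*The signs of $d$ and $\Gamma$.* Let $J$ have distribution $(\varphi_j)$, and let $X$ be $J$ plus a uniform variable on $[0,1]$, all independent of each other and of $Y$. Then $Z=i\alpha\,\mathbb Ee^{i\alpha X}$. Writing $z=i\alpha v$ turns (32) into
$$c=v\Big[\big(\mathbb Ee^{i\alpha(X-vY)}\big)^{-1}-i\alpha\lambda_0\Big].$$
Let $\mu_2$ and $\mu_3$ be the second and third central moments of $X-cY$. Expansion to third order gives
$$d=\frac c2(\mu_2-\lambda_0^2),\qquad b=c\bar\tau d+\frac c6(\lambda_0^3-3\lambda_0\mu_2-\mu_3),$$
$$\frac{7\Gamma}{4c}=\frac72c\bar\tau(\mu_2-\lambda_0^2)+\frac56(3\lambda_0\mu_2-\lambda_0^3+\mu_3).\tag{34}$$

Put $\tau_0=1/\kappa-\tau_1$. The Laplace transform gives $\operatorname{Var}Y=\tau_0^2-\tau_1^2$. The third central moment of $Y$ is
$$2\tau_0^3-3\tau_0\tau_1^2-\tau_1^3\le2(\operatorname{Var}Y)^{3/2}.$$
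With $x=\kappa_1\tau_1$, we have $\kappa_1^2\operatorname{Var}Y=e^{2x}-2xe^x\ge1$. So $s_Y=c(\operatorname{Var}Y)^{1/2}$ satisfies $\lambda_0<s_Y\le c\bar\tau$. In particular $d>0$. The terms of (34) that do not contain moments of $X$ total at least
$$\tfrac72s_Y(s_Y^2-\lambda_0^2)-\tfrac56(s_Y-\lambda_0)^2(2s_Y+\lambda_0)\ge0.$$

Let $\bar\jmath=\mathbb EJ$. The third central moment of $X$ equals $\bar\jmath(1-\bar\jmath^2)-3\bar\jmath\operatorname{Var}J$. This is at least $-3M\operatorname{Var}J$, since $M=\frac12+\bar\jmath$, $|\bar\jmath|<\frac12$ and $\operatorname{Var}J\ge|\bar\jmath|(1-|\bar\jmath|)$. The remaining terms of (34) therefore total at least
$$\tfrac72M\operatorname{Var}X-\tfrac52M\operatorname{Var}J>0.\qquad∎$$

In this family the selected soliton lies on the linearly stable side, and its parameter separates decay from growth. The growing wave compresses the traffic when $V''<0$ and opens a gap when $V''>0$.

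Without cooperation or delays, (34) reduces to
$$d=\frac{c(1+3\lambda_0)}6,\qquad \Gamma=\frac{c(1+2\lambda_0)(3+14\lambda_0)}{14}.$$
Eq. (1) then agrees with Kurtze's formal result [10, Eq. (4.14)] for the full velocity difference model.

## 6. Conclusions

We have replaced the formal soliton selection for cooperative car-following models with delays by theorems about the original system. Near the neutral line, one eigenvalue computed from the headways follows Eq. (1), whatever the shape of the disturbance. When $\Gamma>0$, comparing it with $\nu/\Gamma$ decides between decay and growth to a fixed size. It also gives the formation time and the smallest disturbance that grows. For the cooperative OV models of Section 5, the transition is always of this subcritical type.

The results are asymptotic near $h_0$, and concern disturbances satisfying (24) on an infinite lane. The borderline case $\Gamma k_s(0)^2=\nu$ is not decided. The level $a_*$ is independent of the disturbance scale $\varepsilon$ but may be small, and the later development into a saturated stop-and-go wave is not described.
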